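\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bS}{\mathbb S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

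\title{\textbf{Brown measures of operator-valued circular elements\\ with arbitrary deformation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Brown measure of $a+\fc$, where $\fc$ is circular over an arbitrary tracial von Neumann algebra $\cB$ and $a$ is any element of $\cB$. If the covariance of $\fc$ is bounded by the trace and indecomposable, the measure has a bounded density, which is positive and real analytic on an explicit open set of full mass. Away from the spectrum of $a$ we expand the logarithmic potential at the edge, compute the jump of the density and classify all singular points. This extends theorems of Alt and Kr\"uger from commutative algebras and regular data to noncommutative algebras and non-normal deformations without any regularity. For matrix algebras, indecomposability is exactly the condition under which the determinant is analytic in the bulk. For commutative $\cB$ we also treat every bounded variance profile: the support of the Brown measure equals the spectrum, and the density is piecewise real analytic off the spectrum of $a$.
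\end{abstract}

\section{Introduction}

The natural candidate for the limiting eigenvalue distribution of a non-Hermitian random matrix is the Brown measure \cite{Brown} of its limit in free probability. Independent entries of equal variance lead to a standard circular element. A variance profile or correlations lead to an element $\fc$ that is circular over a subalgebra $\cB$, and a nonzero mean adds a deformation $a\in\cB$. The algebra $\cB$ is commutative only if the mean and the covariance can be diagonalised together.

For standard circular $\fc$, the Brown measure $\sigma$ of $a+\fc$ is well understood. Its support and density were computed in \cite{Khor,BCC,Zhong}, absolute continuity was proved in \cite{BYZ}, the edge was analysed in \cite{EJ}, and the support was compared with the spectrum in \cite{HH}. These works rely on a scalar self-consistent equation. For $a=0$, where $\sigma$ is radial, variance profiles were treated in \cite{CHNR} and flat matrix-valued covariances in \cite{AK21}.

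Alt and Kr\"uger \cite{AK} combined a deformation with a nontrivial covariance. They showed that $\sigma$ has a real analytic density with a jump at the edge, and they classified the points where the density vanishes. They assume that $\cB$ is commutative, that the variance profile is comparable to a primitive block pattern with full diagonal, and that $a$ and the profile satisfy a regularity condition of H\"older type. Under similar assumptions they identified the support with the limiting pseudospectrum \cite{AKps}.

More recent work concerns matrix algebras. Mai and Speicher \cite{MaiSp} expressed the determinant of a centred matrix-valued semicircular element through the capacity of Gurvits \cite{Gurvits}. Variational formulas with a nonzero mean were then found by Kargin \cite{Kargin} and, as reported there, by Yin. Answering a question of Miyagawa \cite{Miy}, Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} proved that the Brown measure of a polynomial in free semicircular elements is supported on the whole spectrum. For polynomials in circular elements without adjoints they also obtained absolute continuity and regularity of the potential. Their analysis uses finite-dimensional linear pencils.

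Here we remove commutativity and the regularity condition from the theorems of \cite{AK}, and we replace the block pattern by a Frobenius--K\"onig condition: $\fc$ has no large vanishing corner. The resulting Theorems~\ref{thm:main} and~\ref{thm:sing} hold for every $\cB$ and every $a$. Proposition~\ref{prop:necessary} and the examples in Section~\ref{sec:examples} show that the remaining restrictions reflect real phenomena. In the commutative setting of \cite{AK} we go further and allow any bounded profile (Theorem~\ref{thm:arbitrary}).

\paragraph{Proof ideas:} We write the logarithmic potential of $\sigma$ as the minimum of a functional on pairs of positive elements of $\cB$. This formula is of the type found in \cite{MaiSp,Kargin}, and we claim no novelty for it in finite dimensions. Its value for us is that it replaces the entrywise estimates of \cite{AK}. Boundedness of the functional gives the a priori bounds, through a comparison of quantiles. Its Hessian is a sum of squared commutators, so stability reduces to a Poincar\'e inequality. The minimiser stays nondegenerate at the edge, where only a Lagrange multiplier changes sign, so no singular expansion is needed. Finally, a holomorphic change of gauge exhibits the density as a sum of squares. Such changes of gauge come from operator scaling \cite{Gurvits} and from the theory of quiver representations \cite{King}.

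\section{Main results}

Let $(\mathcal A,\avg{\cdot})$ be a von Neumann algebra with a faithful normal tracial state. Let $\cB\subset\mathcal A$ be a unital von Neumann subalgebra with trace preserving conditional expectation $E$. We fix $a\in\cB$ and a \emph{$\cB$-valued circular element} $\fc$. This means that all $\cB$-valued free cumulants of $\fc$ and $\fc^*$ vanish except for
\[
Sb:=E[\fc b\fc^*],\qquad S^*b:=E[\fc^*b\fc],\qquad b\in\cB .
\]
With the Fuglede--Kadison determinant $D(x)=\exp\avg{\log|x|}$ we set
\[
U(\zeta):=2\log D(a+\fc-\zeta),\qquad U_0(\zeta):=2\log D(a-\zeta).
\]
The Brown measure of $a+\fc$ is $\sigma=\frac1\pi\partial\bar\partial U$, where $\partial=\partial_\zeta$.

\begin{definition}
Let $0<\delta\le\frac12$. An element $X\in\mathcal A$ is \emph{$\delta$-indecomposable} if
\begin{equation}\label{eq:indec}
\norm{fXe}_2^2\ge\delta\avg e\avg f\quad\text{for all projections $e,f\in\cB$ with }\avg e+\avg f\ge1-\delta .
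\end{equation}
It is \emph{indecomposable} if this holds for some $\delta$.
\end{definition}

This is a noncommutative relative of the broad connectivity of \cite{RZ}. We use two assumptions.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} \emph{Upper bound:} There is $C>0$ such that $Sb\le C\avg b$ for all $b\ge0$.
\item\label{A2} \emph{Indecomposability:} The element $\fc$ is indecomposable.
\end{enumerate}
Neither involves $a$. Since $\norm{f(a+\fc)e}_2^2=\norm{fae}_2^2+\norm{f\fc e}_2^2$, assumption \ref{A2} makes every $a+\fc-\zeta$ indecomposable with the same $\delta$.

\begin{remark}\label{rem:conditions}
Both assumptions hold if $S$ is flat, that is, $C^{-1}\avg b\le Sb\le C\avg b$ for $b\ge0$. This includes a standard circular element that is free from $\cB$. If $\cB$ is commutative, \ref{A1} says that $S$ has a bounded kernel. If $\cB$ is finite dimensional, \ref{A1} is automatic. In these two cases \ref{A2} is a qualitative condition. By Lemma~\ref{lem:compact} it holds if and only if $S1$ and $S^*1$ are invertible and $f\fc e\neq0$ for all nonzero projections with $\avg e+\avg f\ge1$.
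\end{remark}

By \ref{A1}, $S$ extends to a bounded map $L^1(\cB)\to\cB$. If $a-\zeta$ has an inverse $R_\zeta\in L^2(\cB)$, let $\rho(\zeta)$ be the spectral radius of
\[
T\colon\cB\to\cB,\qquad Tp:=S(R_\zeta\,p\,R_\zeta^*).
\]
Otherwise put $\rho(\zeta):=\infty$. We define
\[
\bS:=\{\zeta\in\C:\rho(\zeta)>1\},\qquad \Gamma:=\partial\bS\setminus\spec(a).
\]
For a standard circular element, $\rho(\zeta)=\norm{R_\zeta}_2^2$.

\begin{theorem}[Properties of $\sigma$]\label{thm:main}
Let $\cB$ and $a\in\cB$ be arbitrary, and assume \ref{A1} and \ref{A2}.
\begin{enumerate}[label=(\roman*)]
\item The gradient of $U$ is locally Lipschitz, and $\sigma$ has a bounded density, also denoted by $\sigma$. If $Sb\ge\kappa\avg b$ for all $b\ge0$, then $\sigma\le1/(\pi\kappa)$.
\item The set $\bS$ is open and bounded, and $\sigma(\bS)=1$. On $\bS$ the density is strictly positive and real analytic.
\item We have $\supp\sigma=\overline\bS$ and $\spec(a+\fc)=\overline\bS\cup\spec(a)$.
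\item We have $\Gamma=\{\rho=1\}\setminus\spec(a)$. Near $\Gamma$ the function $\rho$ is real analytic with $\Delta\rho>0$, and
\begin{equation}\label{eq:edge}
U=U_0+\gamma\,(\rho-1)_+^2
\end{equation}
for a real analytic function $\gamma>0$.
\item The restriction of the density to $\bS$ extends real analytically across $\Gamma$. On $\Gamma$ the extension equals $\frac{2\gamma}{\pi}|\partial\rho|^2$.
\end{enumerate}
\end{theorem}

The constant in (i) is attained by the circular law. By (v) the density jumps at a point of $\Gamma$ unless $\partial\rho=0$ there. In that case we call the point \emph{singular}. Following \cite{AK}, a real analytic function has \emph{type} $p(x,y)$ at a point if it equals the polynomial $p$ in suitable real analytic coordinates centred at that point.

\begin{theorem}[Classification of singular points]\label{thm:sing}
Assume \ref{A1} and \ref{A2}. At every singular point one of the following holds, with $k\in\{1,2,\dots\}$.
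\begin{enumerate}[label=\arabic*)]
\item Internal singularity of order $k$: both $\rho-1$ and $\sigma$ have type $x^2+y^{2k}$.
\item Edge singularity of order $k$: $\rho-1$ has type $x^2-y^{k+1}$.
\item Internal singularity of order $\infty$: both $\rho-1$ and $\sigma$ have type $x^2$.
\end{enumerate}
The singular points of finite order have no accumulation point outside $\spec(a)$. Those of order $\infty$ form a closed one-dimensional real analytic submanifold of $\C\setminus\spec(a)$, possibly empty.
\end{theorem}

Both theorems are proved in Section~\ref{sec:brown}. All of these types occur \cite[Theorem~2.7]{AK}.

\begin{remark}\label{rem:AK}
Under the assumptions of \cite{AK}, both \ref{A1} and \ref{A2} hold and $\spec(a)\subset\bS$, so that $\Gamma=\partial\bS$. Theorems~\ref{thm:main} and~\ref{thm:sing} then give \cite[Theorems~2.2 and~2.5]{AK}. Details are in Appendix~\ref{app}.
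\end{remark}

For matrix algebras \ref{A2} is the exact condition for analyticity in the bulk.

\begin{proposition}\label{prop:necessary}
Let $\cB=M_n(\C)$. Then \ref{A2} holds if and only if $a\mapsto\log D(a+\fc)$ is finite and real analytic near every $a\in\cB$ with $\rho(0)>1$.
\end{proposition}

Without \ref{A2}, several bulks may overlap. The next theorem describes the result in two settings.

\begin{theorem}[Covariances without a lower bound]\label{thm:arbitrary}
Let $x$ be one of the following.
\begin{enumerate}[label=(\alph*)]
\item $x=a+\fc$, where $\cB$ is commutative and \ref{A1} holds.
\item $x$ is a polynomial without adjoints in free standard circular elements $c_1,\dots,c_d$, with coefficients in $M_m(\C)$ and constant term $a$.
\end{enumerate}
Let $\sigma$ be the Brown measure of $x$ and $U(\zeta)=2\log D(x-\zeta)$. Then $\supp\sigma=\spec(x)$. Moreover, there is a finite set $Z$, empty in case (a), such that near every point outside $\spec(a)\cup Z$
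\[
U=U_0+F_1+\dots+F_N .
\]
To each $F_k$ belongs a real analytic function $\rho_k$ without local maxima. The function $F_k$ vanishes on $\{\rho_k\le1\}$. On $\{\rho_k>1\}$ it is real analytic, subharmonic, and not harmonic on any open set. Near $\{\rho_k=1\}$ it equals $\gamma_k(\rho_k-1)_+^2$ with $\gamma_k>0$ real analytic. In case (b) all sets $\{\rho_k=1\}$ lie in one real algebraic curve.
\end{theorem}

Thus, outside $\spec(a)\cup Z$, the density is locally bounded, and it is real analytic off the curves $\{\rho_k=1\}$. The proof is in Section~\ref{sec:arbitrary}. Polynomials of degree one in (b) are, in distribution, all deformed $M_m(\C)$-valued circular elements. For scalar polynomials the support identity in (b) is due to \cite{CKMYZ}, which also uses a reduction to irreducible blocks. We include (b) for the edge expansion. We do not know whether $\spec(a+\fc)=\supp\sigma\cup\spec(a)$ follows from \ref{A1} alone when $\cB$ is both noncommutative and infinite dimensional.

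\subsection{Notations}

We write $b>0$ if $b$ is positive and invertible, and $b^{-*}:=(b^{-1})^*$. The norms $\norm{\cdot}_p$ refer to $\avg\cdot$, and $\norm\cdot$ is the operator norm. We write $f\lesssim g$ if $f\le Kg$ for a constant $K$, and $f\sim g$ if also $g\lesssim f$. For operators this refers to the usual order. Constants never depend on $\eta$. The letter $\kappa$ denotes small positive constants. We let $\cB_0$ be the real space of self-adjoint elements of $\cB$ with trace zero, and $L^2_0$ its closure in $L^2(\cB)$.

\section{Examples}\label{sec:examples}

\begin{example}[The spectrum of $a$ must be removed from the edge]
Let $\fc$ be standard circular. Let $a$ be self-adjoint, with an atom of mass $\frac12100^{-j}$ at $2^{-j}$ for each $j\ge1$ and the remaining mass at $10$. On each circle $|\zeta|=\frac34 2^{-j}$ we have $\rho\le8\sum_{i\ge1}25^{-i}+\frac1{81}<1$, while $2^{-j}\in\bS$. So infinitely many components of $\bS$ accumulate at $0$, and $\partial\bS$ is not an analytic variety there.
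\end{example}

\begin{example}[The classification fails without \ref{A2}]
Let $\cB=\C^n$ and $\fc=\sum_{j\in\mathbb Z/n}e_{j,j+1}\otimes c_j$, with matrix units $e_{ij}$. Let $a$ have the $n$-th roots of unity as entries. Then $\rho(\zeta)=|1-\zeta^n|^{-2/n}$, so $\bS$ consists of $n$ petals that meet at $0$. For $n\ge3$ this shape does not appear in Theorem~\ref{thm:sing}.
\end{example}

\begin{example}[Under \ref{A1} alone, $\sigma$ can be singular on $\spec(a)$]
Let $\cB=L^\infty[0,1]$ and let $S$ have kernel $\one(x<y)$, as for the DT-operators of \cite{DH}. Every $mS$ with $m\in\cB$ is quasinilpotent, so \eqref{eq:comm} below gives $U=U_0$. Hence $\sigma$ is the law of $a$, which can be any compactly supported probability measure.
\end{example}

\begin{example}[The support identity fails without \ref{A1}]
Let $\cB=\bigoplus_{n\ge1}\C^n$, with weight $2^{-n}$ on the $n$-th summand, and let $\fc=\bigoplus_n\sum_{j<n}e_{j,j+1}\otimes c_j$ and $a=0$. Each summand is nilpotent, so $\sigma=\delta_0$. But $\norm{\fc^k}^2\ge\norm{S^k1}=1$ for all $k$, so $\spec(\fc)\ne\{0\}$.
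\end{example}

\section{Hermitization and a variational formula}\label{sec:var}

This section uses neither assumption. Here and in Section~\ref{sec:dyson} we absorb $\zeta$ into $a$ and write $X=a+\fc$. Thus $U$, $U_0$, $T$ and $\rho$ are functions of $X$. For $\eta>0$ set $U_\eta:=\avg{\log(X^*X+\eta^2)}$, which decreases to $U$ as $\eta\downarrow0$, and
\begin{equation}\label{eq:VW}
V:=\eta E[(X^*X+\eta^2)^{-1}],\quad W:=\eta E[(XX^*+\eta^2)^{-1}],\quad P:=\eta+SV,\quad Q:=\eta+S^*W .
\end{equation}
Note that $\avg V=\avg W$. The Hermitization of $\fc$ is semicircular over $\cB^{2\times2}$. Its Dyson equation \cite[Chapter~9]{MS} reads
\[
E\left[\begin{pmatrix}-\ii\eta&X\\X^*&-\ii\eta\end{pmatrix}^{-1}\right]=\begin{pmatrix}-\ii P&a\\a^*&-\ii Q\end{pmatrix}^{-1}.
\]
Taking Schur complements gives
\begin{equation}\label{eq:dyson}
V^{-1}=Q+a^*P^{-1}a,\qquad W^{-1}=P+aQ^{-1}a^*,\qquad E[(X^*X+\eta^2)^{-1}X^*]=Va^*P^{-1}.
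\end{equation}
By \cite[Theorem~2.1]{HRS}, the first two equations, with $P$ and $Q$ defined as in \eqref{eq:VW}, have no other solution $V,W>0$. They imply
\begin{equation}\label{eq:KKT}
P=\eta+SV,\qquad W=P^{-1}-P^{-1}aVa^*P^{-1},\qquad V^{-1}=\eta+S^*W+a^*P^{-1}a .
\end{equation}
For $\eta\ge0$ and arbitrary $P,V>0$ define
\[
\Psi_\eta(P,V):=\avg{a^*P^{-1}aV}+\eta\avg V+\avg{\log P}-\avg{\log V}-1 .
\]
The equations \eqref{eq:KKT} say that the Lagrangian $\Psi_\eta(P,V)+\avg{W(\eta+SV-P)}$ is stationary in $W$, $P$ and $V$.

For invertible $g,g'\in\cB$, the \emph{gauge transform} $gXg'$ is again a deformed circular element. We transform $P,V,W$ into $gPg^*$, $g'^{-1}Vg'^{-*}$ and $g^{-*}Wg^{-1}$. This preserves \eqref{eq:KKT} for $\eta=0$. Since $D$ is multiplicative, it adds $2\log D(gg')$ to both $U$ and $\Psi_0$. To \emph{normalise} at $(P,V)$ means to choose $g,g'$ so that $P$ and $V$ become $1$.

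\begin{proposition}[Variational formula]\label{prop:var}
For $\eta>0$ the pair $(P,V)$ from \eqref{eq:VW} minimises $\Psi_\eta$ under the constraint $P\ge\eta+SV$, and the minimum is $U_\eta$. Moreover,
\begin{equation}\label{eq:var}
U=\inf\{\Psi_0(P,V):P,V>0,\ P\ge SV\}.
\end{equation}
If $P,V>0$ and $W\ge0$ solve \eqref{eq:KKT} with $\eta=0$, then $U=\Psi_0(P,V)$.
\end{proposition}

\begin{proof}
Let $\eta\ge0$, and let $P,V>0$ and $W\ge0$ solve \eqref{eq:KKT}. Put
\[
\hat a:=P^{-1/2}aV^{1/2},\qquad \hat Sb:=P^{-1/2}S(V^{1/2}bV^{1/2})P^{-1/2},\qquad w:=P^{1/2}WP^{1/2}.
\]
Then $\hat S1+\eta P^{-1}=1$, $w=1-\hat a\hat a^*$ and $\hat S^*w=1-\hat a^*\hat a-\eta V$. Write a competitor as $P'=P^{1/2}e^kP^{1/2}$ and $V'=V^{1/2}e^hV^{1/2}$ with self-adjoint $h,k$. Its constraint reads $e^k\ge\eta P^{-1}+\hat Se^h$. The map $(b,\lambda)\mapsto\hat Sb+\lambda\eta P^{-1}$ on $\cB\oplus\C$ is positive and unital. Operator monotonicity of the logarithm and Jensen's operator inequality \cite{Choi} therefore give $k\ge\hat Sh$.

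We have $\avg{\hat a^*e^{-k}\hat ae^h}=\int e^{y-x}$ with respect to the positive measure $I\times J\mapsto\norm{\one_I(k)\hat a\one_J(h)}_2^2$. Using $e^t\ge1+t$, we obtain
\begin{align*}
\Psi_\eta(P',V')-\Psi_\eta(P,V)&\ge\avg{\hat a^*\hat ah}-\avg{\hat a\hat a^*k}+\eta\avg{Vh}+\avg{k-h}\\
&=\avg{w(k-\hat Sh)}\ge0 .
\end{align*}
So $(P,V)$ is a minimiser. Along the solution \eqref{eq:VW}, stationarity gives
\[
\frac{d}{d\eta}\Psi_\eta(P,V)=\avg V+\avg W=\frac d{d\eta}U_\eta .
\]
Both $\Psi_\eta(P,V)$ and $U_\eta$ equal $2\log\eta+o(1)$ as $\eta\to\infty$, so they agree. In particular every $U_\eta$ is at least the infimum in \eqref{eq:var}. Conversely, $P\ge SV$ implies $U_\eta\le\Psi_\eta(P+\eta,V)$, which tends to $\Psi_0(P,V)$ as $\eta\downarrow0$.
\end{proof}

\begin{corollary}\label{cor:hessian}
For $X=a+\fc-\zeta$, the eigenvalues of the real Hessian of $\zeta\mapsto U_\eta$ have modulus at most $2\avg{P^{-1}V}$. In particular $\partial\bar\partial U_\eta\le\avg{P^{-1}V}$.
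\end{corollary}

\begin{proof}
Freeze $P$ and $V$ at a point $\zeta_0$. As a function of $\zeta$, $\Psi_\eta(P,V)$ is quadratic with Hessian $2\avg{P^{-1}V}$ times the identity. It lies above the smooth function $U_\eta$ and touches it at $\zeta_0$. This gives the upper bound. The lower bound follows because $U_\eta$ is subharmonic.
\end{proof}

\section{Analysis of the Dyson equation}\label{sec:dyson}

In this section we assume \ref{A1} and that $X=a+\fc$ is $\delta$-indecomposable. We do not require this of $\fc$ itself. Both hypotheses pass to $X^*$. Assumption \ref{A1} gives
\begin{equation}\label{eq:smoothing}
\norm{Sb}+\norm{S^*b}\lesssim\norm b_1\le\norm b_2 .
\end{equation}
Both hypotheses also survive a gauge transform, with constants controlled by the norms of $g^{\pm1}$ and $g'^{\pm1}$. Indeed, for a projection $e$ the polar decomposition of $g'e$ gives $g'eg'^*\ge\norm{g'^{-1}}^{-2}e'$, where $e'$ is a projection with $\avg{e'}=\avg e$. The same applies to $g^*fg$.

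\subsection{Bounds on the solution}

Let $S_Xb:=aba^*+Sb$, so that $\norm{fXe}_2^2=\avg{fS_Xe}$ for projections $e,f$. Applying \eqref{eq:indec} to spectral projections of $S_Xe$ and $S_X^*e$ shows that
\begin{equation}\label{eq:large}
S_Xe\ge\delta/2\quad\text{and}\quad S_X^*e\ge\delta/2\qquad\text{if }\avg e\ge1-\delta .
\end{equation}
For self-adjoint $b$ and $u\in(0,1)$ let $b(u):=\inf\{t:\avg{\one(b\le t)}\ge u\}$ be its quantile. The projections $\one(b\le b(u))$ and $\one(b\ge b(u))$ have traces at least $u$ and $1-u$.

\begin{lemma}\label{lem:coercive}
Let $P,V>0$ satisfy $P\ge S_XV$ and $\avg{\log P}-\avg{\log V}\le K$. Then $P\ge\kappa\avg V$, where $\kappa$ depends only on $\delta$ and $K$.
\end{lemma}

\begin{proof}
For $f=\one(P\le P(u))$ we have $P(u)\avg f\ge\avg{fP}\ge\avg{fS_XV}$. If $u\ge1-\delta$, then \eqref{eq:large} gives $P(u)\ge\frac\delta2\avg V$. If $u<1-\delta$, then \eqref{eq:indec} with $e=\one(V\ge V(u+\delta))$ gives
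\[
P(u)\ge\delta(1-u-\delta)V(u+\delta).
\]
We take logarithms and integrate over $u$. With a constant $K_\delta$ this yields
\[
K+K_\delta\ge\delta\log\avg V-\int_0^\delta\log V(u)\,du\ge\delta\log\frac{\avg V}{V(\delta)} .
\]
So $V(\delta)\gtrsim\avg V$. Finally, \eqref{eq:large} with $e=\one(V\ge V(\delta))$ gives $P\ge\frac\delta2V(\delta)$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $\eta\in(0,1]$ and $\vartheta:=\eta+\avg V$. The solution \eqref{eq:VW} satisfies
\[
P\sim Q\sim\vartheta\lesssim1,\qquad V\sim\vartheta(\vartheta^2+a^*a)^{-1},\qquad W\sim\vartheta(\vartheta^2+aa^*)^{-1}.
\]
The constants depend only on $\delta$, $C$ and an upper bound for $\norm a$.
\end{corollary}

\begin{proof}
Since $W\ge0$, \eqref{eq:KKT} gives $aVa^*\le P$, so $S_XV\le2P$. By Proposition~\ref{prop:var},
\[
\avg{\log P}-\avg{\log V}\le U_\eta+1\le\log(\norm X_2^2+1)+1 .
\]
Lemma~\ref{lem:coercive} for $(2P,V)$ and the bound $P\ge\eta$ give $P\gtrsim\vartheta$. Assumption \ref{A1} gives $P\lesssim\vartheta$. The same argument for $X^*$ gives $Q\sim\vartheta$. The claims on $V$ and $W$ now follow from \eqref{eq:dyson}. In particular $V\lesssim1/\vartheta$, so $\vartheta\lesssim1$.
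\end{proof}

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
For self-adjoint $h,k\in\cB$ we have $\norm{h-\avg h}_2\lesssim\norm{kX-Xh}_2$. The constant depends only on $\delta$.
\end{lemma}

\begin{proof}
Put $d:=\norm{kX-Xh}_2$ and $\eps:=\delta/2$. Then $d^2=\int(x-y)^2\,d\nu$, where $\nu(I\times J)=\norm{\one_I(k)X\one_J(h)}_2^2$. Let $u,u'\in[\eps,1-\eps]$ with $u'\le u+\delta$. By \eqref{eq:indec}, the set $\{x\le k(u),\,y\ge h(u')\}$ has $\nu$-mass at least $\delta\eps^2$. Hence $h(u')\le k(u)+O(d)$. In the same way $k(u')\le h(u')+O(d)$. So $k(u')\le k(u)+O(d)$, and after $O(1/\delta)$ such steps we find that $I:=[k(\eps),k(1-\eps)]$ has length $O(d)$.

The projection $\one_I(k)$ has trace at least $1-\delta$. By \eqref{eq:large}, $\nu(I\times J)\ge\frac\delta2\avg{\one_J(h)}$ for every $J$. Therefore $\avg{\operatorname{dist}(h,I)^2}\le2d^2/\delta$, and $h$ is within $O(d)$ of a scalar in $L^2$.
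\end{proof}

\subsection{Stability and analyticity}

For $V>0$ with $P:=SV>0$ define
\[
W(V):=P^{-1}-P^{-1}aVa^*P^{-1},\qquad G(V):=a^*P^{-1}a-V^{-1}+S^*W(V).
\]
We call $V$ \emph{critical} if $G(V)=0$. This is \eqref{eq:KKT} with $\eta=0$, but with no sign condition on $W$.

Normalise so that $V=SV=1$. Write $w:=W(1)=1-aa^*$, and $k:=Sh$ for $h\in\cB_0$. Differentiation gives
\begin{equation}\label{eq:Gprime}
G'(1)h=h-a^*ka+S^*(kaa^*+aa^*k-k-aha^*).
\end{equation}
Hence $\avg{hG'(1)h}=\norm{ka-ah}_2^2+\avg{(1-a^*a)h^2}-\avg{wk^2}$. Now $1-a^*a=S^*w-G(1)$, and $S(h^2)-k^2=E[(k\fc-\fc h)(k\fc-\fc h)^*]$ because $S1=1$. We arrive at
\begin{equation}\label{eq:hess}
\avg{hG'(1)h}=\norm{ka-ah}_2^2+\avg{w(k\fc-\fc h)(k\fc-\fc h)^*}-\avg{G(1)h^2}.
\end{equation}
We call $V$ \emph{stable} if this form is at least $\kappa\norm h_2^2$ on $\cB_0$.

\begin{lemma}\label{lem:IFT}
\begin{enumerate}[label=(\roman*)]
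\item If $a$ and $S$ depend real analytically on parameters, then a stable critical point extends locally to a real analytic family of critical points.
\item A critical point with $W(V)>0$ is stable.
\item If $V\sim SV\sim W(V)\sim1$ and $\eps:=\norm{G(V)}$ is sufficiently small, then there is a critical point $V+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalise, and let $\Pi b:=b-\avg b$. Since $\avg{VG(V)}=0$ for all $V$, it suffices to solve $\Pi G(1+h)=0$ for $h\in\cB_0$. By \eqref{eq:Gprime} and \eqref{eq:smoothing}, $\Pi G'(1)=1+\mathcal K$ with $\norm{\mathcal Kh}\lesssim\norm h_2$. At a stable point the Lax--Milgram lemma inverts $1+\mathcal K$ on $L^2_0$. The identity $h=(1+\mathcal K)h-\mathcal Kh$ then shows that it has a bounded inverse on $\cB_0$. The analytic implicit function theorem gives (i).

If $w\gtrsim1$, the first two terms in \eqref{eq:hess} dominate $\norm{kX-Xh}_2^2$, and hence $\norm h_2^2$ by Lemma~\ref{lem:poincare}. This proves (ii). It also proves stability in (iii), uniformly for small $\eps$. The second derivative of $G$ is uniformly bounded on a ball of fixed radius, so the quantitative inverse function theorem gives (iii).
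\end{proof}

\subsection{Characterisation of $\bS$}

The map $T$ is positive. Hence, for $p>0$, the inequality $Tp\le\lambda p$ implies $\rho\le\lambda$, and $Tp\ge\lambda p$ implies $\rho\ge\lambda$.

\begin{proposition}\label{prop:dichotomy}
\begin{enumerate}[label=(\roman*)]
\item If $\rho>1$, there is a critical point with $W(V)>0$. Under real analytic variations of $(a,S)$, the inequality $\rho>1$ persists and $U$ is real analytic.
\item If $\rho\le1$, then $\norm{a^{-1}}_2\lesssim1$, and $\avg{(X^*X+\eta^2)^{-1}X^*}\to\avg{a^{-1}}$ as $\eta\downarrow0$.
\item If $\rho=1$ and $a$ is invertible, there are $V_0,\ell>0$ with $SV_0=aV_0a^*$ and $S^*\ell=a^*\ell a$.
\end{enumerate}
\end{proposition}

\begin{proof}
We distinguish two cases and show that they correspond to $\rho>1$ and $\rho\le1$.

\emph{Case 1: $\vartheta\ge\kappa$ along a sequence $\eta\downarrow0$.} Along this sequence $P\sim V\sim W\sim1$ by Corollary~\ref{cor:bounds}. So $SV=P-\eta\sim1$, $W(V)=W+O(\eta)$ and $G(V)=O(\eta)$. Lemma~\ref{lem:IFT} gives a stable critical point with $W(V)>0$ and continues it analytically. On this family $U=\Psi_0(SV,V)$ by Proposition~\ref{prop:var}.

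Any $V$ with $W(V)>0$ satisfies $aVa^*\le(1-\kappa)SV$. If $a^{-1}\in L^2$, we conjugate by $a^{-1}$ and apply $S$ to get $SV\le(1-\kappa)T(SV)$. So $\rho>1$ on the whole family.

\emph{Case 2: $\vartheta\to0$.} From $\avg V\le\vartheta$ and Corollary~\ref{cor:bounds} we get $\avg{(\vartheta^2+a^*a)^{-1}}\lesssim1$. Hence $\norm{a^{-1}}_2\lesssim1$. Also $\vartheta W\lesssim\vartheta^2(\vartheta^2+aa^*)^{-1}$ is bounded and tends to $0$ in $L^2$. Put $p:=P/\vartheta\sim1$. The identity $aVa^*=P-PWP$ gives
\[
V/\vartheta=a^{-1}pa^{-*}-a^{-1}p(\vartheta W)pa^{-*}.
\]
The last term is positive and its trace tends to $0$, because $a^{-*}a^{-1}\in L^1$. By \eqref{eq:smoothing},
\begin{equation}\label{eq:approx}
p=\eta/\vartheta+Tp+o(1)\qquad\text{in norm}.
\end{equation}
Thus $\rho\le1$. Moreover $Va^*P^{-1}=a^{-1}(1-PW)$ and $PW\to0$ in $L^2$. With \eqref{eq:dyson} this gives (ii).

If $\rho=1$, then \eqref{eq:approx} forces $\eta/\vartheta\to0$. A weak-$*$ limit point of $p$ then satisfies $Tp=p>0$. For invertible $a$ we take $V_0=a^{-1}pa^{-*}$. The element $X^*$ has the same $\vartheta$, so the same argument yields $\ell$.
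\end{proof}

The next lemma does not use indecomposability.

\begin{lemma}\label{lem:outside}
If $a$ is invertible and $\rho\le1$, then $U=U_0$. The element $X$ is invertible if and only if $a$ is invertible and $\rho<1$.
\end{lemma}

\begin{proof}
For invertible $a$ and $y:=P^{-1/2}aVa^*P^{-1/2}$ we have
\begin{equation}\label{eq:stein}
\Psi_0(P,V)=U_0+\avg{y-\log y-1}\ge U_0 .
\end{equation}
If $\rho\le1<\lambda$, take $P=\sum_{j\ge0}\lambda^{-j}T^j1$ and $V=\lambda^{-1}a^{-1}Pa^{-*}$. Then $SV\le P$ and $y=\lambda^{-1}$. Letting $\lambda\downarrow1$ in \eqref{eq:var} proves the first claim.

With $p=P/\eta$, $q=Q/\eta$ and $z=\eta^2$, the Dyson equation becomes
\begin{equation}\label{eq:pq}
p=1+S\big[(zq+a^*p^{-1}a)^{-1}\big],\qquad q=1+S^*\big[(zp+aq^{-1}a^*)^{-1}\big],
\end{equation}
where $(zq+a^*p^{-1}a)^{-1}=E[(X^*X+z)^{-1}]$. If $X$ is invertible, we may let $z\downarrow0$. Then $a^*p^{-1}a$ is invertible, and so is $a$, because $\cB$ is finite. The limit satisfies $p=1+Tp$, so $\rho<1$.

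Conversely, let $a$ be invertible and $\rho<1$. Let $T'$ be the map $T$ for $X^*$. It is similar to the trace dual of $T$. Since $\norm{T^{j+1}1}\lesssim\avg{T^j1}\le\norm{T^j1}$, we have $\rho=\lim_j\avg{T^j1}^{1/j}$, so $T'$ also has spectral radius $\rho$. At $z=0$, \eqref{eq:pq} has the positive solution $p=(1-T)^{-1}1$, $q=(1-T')^{-1}1$, and its linearisation is invertible. The solution thus extends holomorphically to small $z\in\C$. For small $z>0$ it is positive, so it is the solution \eqref{eq:VW} by uniqueness. Hence $\avg{(X^*X+z)^{-1}}$ extends holomorphically across $z=0$, and $X$ is invertible.
\end{proof}

\subsection{Edge expansion}

\begin{proposition}\label{prop:edge}
Let $a$ be invertible and $\rho=1$, and let $(a,S)$ vary real analytically. Then $\rho$ is locally real analytic, and there is a real analytic $V_\rho>0$ with $SV_\rho=\rho\,aV_\rho a^*$. Moreover, $U=U_0+\gamma(\rho-1)_+^2$ locally, with $\gamma>0$ real analytic.
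\end{proposition}

\begin{proof}
Take $V_0$ and $\ell$ from Proposition~\ref{prop:dichotomy}. We apply the gauge transform $g=(aV_0^{1/2})^{-1}$, $g'=V_0^{1/2}$ and rescale $\ell$. At the base point we then have $a=1$, $S1=1$, $S^*\ell=\ell>0$ and $\avg\ell=1$.

\emph{Step 1: the eigenvalue $1$ is simple.} For $h\in\cB_0$, Lemma~\ref{lem:poincare} with $k=h$ gives
\begin{equation}\label{eq:gap}
\norm h_2^2\lesssim\avg{\ell(h\fc-\fc h)(h\fc-\fc h)^*}=2\re\avg{\ell h(h-Sh)} .
\end{equation}
Let $b=b^*\in\cB$ with $\avg{\ell b}=0$. By Lax--Milgram there is a unique $h\in L^2_0$ with $\re\avg{\ell h'(h-Sh-b)}=0$ for all $h'\in L^2_0$. This identity also holds for $h'=1$. Choosing $h'=h-Sh-b$ gives $h-Sh=b$, and then $h\in\cB_0$ by \eqref{eq:smoothing}. So $1-S$ has kernel $\C1$ and range $\{b:\avg{\ell b}=0\}$, which does not contain $1$. Thus $1$ is an isolated, algebraically simple eigenvalue of $S$ on $\cB$. The same holds for $S^*$, by the argument for $X^*$.

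Analytic perturbation theory now gives a real analytic eigenvalue of $b\mapsto a^{-1}(Sb)a^{-*}$ with a self-adjoint eigenvector $V_\rho$ near $1$. This map is similar to $T$, and $V_\rho>0$, so the eigenvalue is $\rho$. Likewise we obtain a real analytic $\ell_\rho>0$ with $S^*\ell_\rho=\rho\,a^*\ell_\rho a$. The two eigenvalues agree, as one sees by pairing $\ell_\rho$ with $SV_\rho$.

\emph{Step 2: the critical point continues across the edge.} At the base point $V=1$ is critical and $w=0$. The form \eqref{eq:hess} equals $\norm{h-Sh}_2^2$, which dominates $\norm h_2^2$ by \eqref{eq:gap}. Lemma~\ref{lem:IFT} gives a real analytic family of critical points $V$. Put $P=SV$ and $W=W(V)$, so that $P-aVa^*=PWP$. Then the equation $G(V)=0$ can be written as
\[
LW=0,\qquad Lb:=S^*b-a^*(aVa^*)^{-1}Pba .
\]
At the base point $L=S^*-1$. By Step 1, its restriction to the elements of trace zero has a bounded left inverse $J$. Write $W=\theta\ell+W^\perp$ with $\theta:=\avg W$. Then $W^\perp=-\theta(JL)^{-1}JL\ell$, where the inverse is taken on the elements of trace zero. Since $L\ell$ vanishes at the base point, taking real parts gives $W=\theta W_0$ with $W_0>0$ real analytic.

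\emph{Step 3: conclusion.} Pairing $SV-aVa^*=\theta PW_0P$ with $\ell_\rho$ gives
\[
(\rho-1)\avg{\ell_\rho aVa^*}=\theta\avg{\ell_\rho PW_0P}.
\]
So $\theta$ is a positive real analytic multiple of $\rho-1$. By \eqref{eq:stein} with $y=1-\theta P^{1/2}W_0P^{1/2}$, we get $\Psi_0(P,V)=U_0+\gamma(\rho-1)^2$ with $\gamma>0$ real analytic. Where $\rho\ge1$ we have $W\ge0$, so this is $U$ by Proposition~\ref{prop:var}. Where $\rho\le1$, Lemma~\ref{lem:outside} gives $U=U_0$.
\end{proof}

\section{Regularity of the Brown measure}\label{sec:brown}

\subsection{Strict positivity}

We consider two kinds of holomorphic families $X(\zeta)=a(\zeta)+\fc(\zeta)$. The first is $a+\fc-\zeta$, with \ref{A1}. The second is $1+\sum_jA_j(\zeta)\otimes c_j$, with holomorphic $A_j$ in $\cB=M_n(\C)$. We call $\zeta$ \emph{trivial} if
\[
\partial X(\zeta)=kX(\zeta)-X(\zeta)h\qquad\text{for some }h,k\in\cB .
\]

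\begin{proposition}\label{prop:positive}
Let $\zeta_0$ be nontrivial and $X(\zeta_0)$ indecomposable. If $\rho(\zeta_0)>1$, then $\Delta U(\zeta_0)>0$. If $\rho(\zeta_0)=1$ and $a(\zeta_0)$ is invertible, then $\Delta\rho(\zeta_0)>0$.
\end{proposition}

\begin{proof}
Take $\zeta_0=0$. In the first case let $V$ be the family of critical points from Proposition~\ref{prop:dichotomy}, and put $P=SV$. In the second case let $V=V_\rho$ and $P=aVa^*$. Normalise so that $V(0)=P(0)=1$, and put $h=\partial V(0)$ and $k=\partial P(0)$.

We apply the holomorphic gauge transform $g=e^{-\zeta k}$, $g'=e^{\zeta h}$. It adds a harmonic function to $U$. In the second case it does not change $\rho$. For the transformed objects,
\[
V=1+O(|\zeta|^2),\qquad P=1+O(|\zeta|^2),\qquad \partial X(0)\neq0,
\]
where the last statement is the nontriviality of $0$.

In the first case let $w=W(0)>0$. We have $U=\Psi_0(P,V)+\avg{w(SV-P)}$, since the last term vanishes. The derivative of this expression in $(P,V)$ is zero at $\zeta=0$. Replacing $(P,V)$ by $(1,1)$ therefore costs $O(|\zeta|^3)$, and
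\[
U=\norm{a(\zeta)}_2^2+\norm{w^{1/2}\fc(\zeta)}_2^2+\text{const}+O(|\zeta|^3).
\]
Hence $\partial\bar\partial U(0)=\norm{\partial a}_2^2+\norm{w^{1/2}\partial\fc}_2^2>0$.

In the second case $aa^*=1+O(|\zeta|^2)$, so $\partial a(0)=0$. Let $\ell>0$ satisfy $S^*\ell=a^*\ell a$ at $\zeta=0$, with $\avg\ell=1$. We have $(\rho-1)\avg{\ell P}=\avg{(S^*\ell-a^*\ell a)V}$, and $S^*\ell-a^*\ell a=O(|\zeta|)$. So
\[
\rho-1=\norm{\ell^{1/2}\fc(\zeta)}_2^2-\norm{\ell^{1/2}a(\zeta)}_2^2+O(|\zeta|^3).
\]
Hence $\partial\bar\partial\rho(0)=\norm{\ell^{1/2}\partial\fc}_2^2>0$.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
Under \ref{A1} and \ref{A2}, the family $a+\fc-\zeta$ has no trivial point.
\end{lemma}

\begin{proof}
At a trivial point, $k\fc=\fc h$ and $k(a-\zeta)-(a-\zeta)h=-1$. It suffices to show that the first identity forces $h$ and $k$ to be the same scalar.

Apply Proposition~\ref{prop:dichotomy} to $X=\fc$, for which $\rho=\infty$, and normalise at the critical point. This gives a gauge in which $S1=S^*1=1$. The gauge transform conjugates $h$ and $k$, so we may work in this gauge. There
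\[
\norm{k\fc-\fc h}_2^2=\norm k_2^2+\norm h_2^2-2\re\avg{k^*Sh}.
\]
The right side is the sum of the same expressions for the real parts and for the imaginary parts of $h,k$. By Lemma~\ref{lem:poincare}, $h$ is a scalar. Then $k=E[k\fc\fc^*]=Sh=h$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:bounds}, $\avg{P^{-1}V}\lesssim1$ for $\eta\le1$, locally uniformly in $\zeta$. If $Sb\ge\kappa\avg b$, then $P\ge\kappa\avg V$ and $\avg{P^{-1}V}\le1/\kappa$. Corollary~\ref{cor:hessian} and the compactness of $\supp\sigma$ give (i). They also show that $\partial U_\eta\to\partial U$ locally uniformly.

The set $\bS$ is bounded because $\rho\to0$ at infinity. It is open, and $U$ is real analytic on it, by Proposition~\ref{prop:dichotomy}. The density is positive on $\bS$ by Proposition~\ref{prop:positive} and Lemma~\ref{lem:nontrivial}.

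To finish (ii), we show that the density vanishes almost everywhere on $Y:=\C\setminus\bS$. By Proposition~\ref{prop:dichotomy}(ii), $\partial U(\zeta)=-\avg{R_\zeta}$ on $Y$, and $\norm{R_\zeta}_2$ is locally bounded on $Y$. For $\omega,\zeta\in Y$ we have $R_\omega-R_\zeta=(\omega-\zeta)R_\omega R_\zeta$. So, as $\omega\to\zeta$ in $Y$, $R_\omega$ tends to $R_\zeta$ in $L^1$ and hence weakly in $L^2$. It follows that
\[
\frac{\partial U(\omega)-\partial U(\zeta)}{\omega-\zeta}=-\avg{R_\omega R_\zeta}\longrightarrow-\avg{R_\zeta^2}.
\]
Almost every $\zeta\in Y$ is a density point of $Y$ at which the Lipschitz function $\partial U$ is differentiable. At such a point the differential is complex linear, so $\bar\partial\partial U(\zeta)=0$. This proves (ii) and $\supp\sigma=\overline\bS$.

By Lemma~\ref{lem:outside}, $\spec(a+\fc)=\spec(a)\cup\{\rho\ge1\}$. In particular $\{\rho<1\}\setminus\spec(a)$ is open, so $\rho=1$ on $\Gamma$. Conversely, let $\rho(\zeta)=1$ and $\zeta\notin\spec(a)$. Then $\Delta\rho(\zeta)>0$ by Proposition~\ref{prop:positive}, so $\zeta$ is not a local maximum of $\rho$ and lies in $\Gamma$. Together with Proposition~\ref{prop:edge} this proves (iii) and (iv).

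Finally, $U_0$ is harmonic off $\spec(a)$. With $\varphi:=\sqrt\gamma(\rho-1)$, \eqref{eq:edge} gives on $\bS$, near $\Gamma$,
\begin{equation}\label{eq:density}
\pi\sigma=\partial\bar\partial\varphi^2=2|\partial\varphi|^2+2\varphi\,\partial\bar\partial\varphi .
\end{equation}
This proves (v). The local extensions agree on $\bS$, so on sufficiently small discs they patch together, and the same is true for $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
We use the higher order Morse lemma \cite[Lemma~6.7]{AK}: a real analytic function of two variables that vanishes at a critical point, and has positive Laplacian there, has type $x^2+\tau y^K$ with $\tau\in\{0,\pm1\}$ and $K\ge2$. It applies to $\rho-1$ at every singular point. For odd $K$ we may replace $y$ by $-y$. This gives the three alternatives for $\rho-1$, and the normal forms imply the last two sentences of the theorem.

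In alternatives 1) and 3) the normal form shows that $\rho\ge1$ and $|\partial\rho|^2\lesssim\rho-1$ nearby. Also $\Delta\varphi>0$ nearby. So \eqref{eq:density} gives $\sigma\sim\rho-1$. Hence $\sigma$ is nonnegative and has a zero with nonzero Hessian. By the Morse lemma it has type $x^2+y^{2k'}$, where $k'=\infty$ stands for $x^2$. For a function of this type, the sublevel set at height $t$ in a small neighbourhood has area comparable to $t^{1/2+1/(2k')}$. Comparable functions therefore have the same order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Under \ref{A2}, analyticity follows from Proposition~\ref{prop:dichotomy}(i). Suppose that \ref{A2} fails. If $n=1$, then $\fc=0$ and the function is infinite at $a=0$. Let $n\ge2$. There are nonzero projections with $f\fc e=0$ and $\avg e+\avg f\ge1$, and we may shrink them so that $\avg e+\avg f=1$. After multiplication by unitaries, $\fc$ is block triangular with square diagonal blocks $\fc'$ and $\fc''$, of sizes $r$ and $n-r$.

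For $t\in\R$ take $a=\operatorname{diag}(0,t)$ in this decomposition. It is not invertible, so $\rho(0)=\infty$. Determinants of block triangular operators factorise \cite{Brown}, so
\[
n\log D(a+\fc)=r\log D(\fc')+(n-r)\log D(t+\fc'').
\]
By Lemma~\ref{lem:outside}, $D(t+\fc'')=t$ for large $t$. So this function of $t$ cannot be finite and real analytic on all of $\R$.
\end{proof}

\section{Covariances without a lower bound}\label{sec:arbitrary}

Here we prove Theorem~\ref{thm:arbitrary}. The inclusion $\supp\sigma\subset\spec(x)$ holds for every operator.

\subsection{Commutative algebras}

Let $\cB=L^\infty(\mathfrak X,\mu)$, so that $S$ has a bounded kernel. We write $r(\cdot)$ for the spectral radius. For operators with bounded kernel it is the same on $L^2$ and on $L^\infty$. By H\"older's inequality, $\varphi\mapsto\log r(e^{-\varphi}S)$ is convex \cite{Kingman}.

Put $m=V/P$ in \eqref{eq:var}. The constraint $V\ge mSV$ implies $r(mS)\le1$. Conversely, if $r(mS)<1$, it holds for $V=\sum_{j\ge0}(mS)^j1$. Therefore
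\begin{equation}\label{eq:comm}
U(\zeta)=\inf\{J_\zeta(m):m>0,\ r(mS)\le1\},\qquad J_\zeta(m):=\avg{|a-\zeta|^2m-\log m-1}.
\end{equation}

\paragraph{Step 1: $\spec(a)\subset\supp\sigma$.} Suppose that $U$ is harmonic near the closed disc with centre $\zeta_0$ and radius $t$. Let $\eps\in(0,1)$. By compactness we can choose admissible $m_\zeta$, piecewise constant on the boundary circle, with $J_\zeta(m_\zeta)\le U(\zeta)+\eps$. Let $m$ be their geometric mean over the circle. It is admissible by convexity.

The geometric mean of $|a-\zeta|^2$ over the circle is $b:=\max(|a-\zeta_0|,t)^2$. Put $n:=bm$. Jensen's inequality and the mean value property give
\[
\avg{n-\log m-1}\le U(\zeta_0)+\eps\le J_{\zeta_0}(m)+\eps .
\]
The first inequality bounds $\avg{n-\log n}$ uniformly in $\eps$. The two together give $\avg{n(1-|a-\zeta_0|^2/b)}\le\eps$. So $n\to0$ in measure on $\{|a-\zeta_0|<t\}$ as $\eps\to0$. Both can hold only if this set is null, and then $\zeta_0\notin\spec(a)$.

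\paragraph{Step 2: reduction to irreducible kernels.} We use two classical facts about compact positive integral operators. First, there are at most countably many disjoint sets, determined by the invariant sets of $S$, on which the restrictions $S_k$ are irreducible and nonzero, and $r(mS)=\sup_kr(mS_k)$ for $m>0$ \cite{Schwartz,DLZ}. The supremum is attained, or is $0$ if there are no such sets. Second, by Jentzsch's theorem \cite[Theorem~V.6.6]{Schaefer}, the spectral radius of a nonzero irreducible operator of this kind is a positive, algebraically simple eigenvalue, with almost everywhere positive left and right eigenfunctions.

For $\zeta\notin\spec(a)$ put $u=u_\zeta:=\log|a-\zeta|^2$ and $\rho_k:=r(e^{-u}S_k)$. The map $\zeta\mapsto u_\zeta\in L^\infty$ is harmonic. The sum $\sum_k\rho_k^2$ is bounded by the squared Hilbert--Schmidt norm of $e^{-u}S$. So locally only finitely many $\rho_k$ reach $1$. Substituting $m=ne^{-u}$ in \eqref{eq:comm} gives
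\[
U=U_0+\sum_kF_k,\qquad F_k:=\inf\{\avg{n-\log n-1}:n>0,\ r(ne^{-u}S_k)\le1\},
\]
where $n$ lives on the $k$-th set. Clearly $F_k=0$ if $\rho_k\le1$.

Fix $k$ and put $\Lambda(\varphi):=\log r(e^{-\varphi}S_k)$. This function is convex and real analytic on real $L^\infty$. Its gradient is $-\varpi$, where $\varpi=\ell v$ is the product of the left and right eigenfunctions, normalised by $\avg{\ell v}=1$.

\paragraph{Step 3: $\Lambda(u_\zeta+\psi)$ has no local maximum, for any fixed real $\psi\in L^\infty$.} Absorbing $\psi$ and a constant into the kernel, which we call $K$, suppose that $\Lambda(u_\zeta)\le\Lambda(u_{\zeta_0})=0$ on a disc around $\zeta_0$. By convexity, $\Lambda(u_\zeta)$ and $\Lambda(\frac12(u_\zeta+u_{\zeta_0}))$ are subharmonic and nonpositive there. So both vanish identically.

Let $Kv_\zeta=e^{u_\zeta}v_\zeta$ with $v_\zeta$ positive almost everywhere. By Cauchy--Schwarz,
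\[
K\sqrt{v_\zeta v_{\zeta_0}}\le e^{(u_\zeta+u_{\zeta_0})/2}\sqrt{v_\zeta v_{\zeta_0}} .
\]
Pairing with the left eigenfunction at the midpoint shows that equality holds. Hence $g:=v_\zeta/v_{\zeta_0}$ satisfies $g(y)=e^{u_\zeta(x)-u_{\zeta_0}(x)}g(x)$ for almost all $(x,y)$ with $K(x,y)>0$.

The operator $K$ is Hilbert--Schmidt with a nonzero eigenvalue, so $\Tr K^j\ne0$ for some $j\ge2$. Thus the cycles $(x_1,\dots,x_j)$ along which $K$ is positive have positive measure. For almost every such cycle, $\prod_i|a(x_i)-\zeta|$ equals its value at $\zeta_0$ for all $\zeta$ in a countable dense subset of the disc. This is impossible for a nonconstant polynomial.

\paragraph{Step 4: the minimiser.} Let $\rho_k>1$. We relax the definition of $F_k$ to all bounded $n\ge0$. Since $\min(n,1)$ is at least as good as $n$, we may restrict to $n\le1$. The functional is weak-$*$ lower semicontinuous. The constraint is weak-$*$ closed. Indeed, if $e^{-u}S_k=YH_0^2$ is the polar decomposition, then $r(nYH_0^2)=r(H_0nYH_0)$, and the compact operator $H_0nYH_0$ is norm continuous in $n$. So a minimiser $n$ exists, and it is positive almost everywhere.

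The constraint is active, and $ne^{-u}S_k$ is irreducible. Variations $ne^{-\xi}$ with bounded $\xi$ give $1-n=\theta\varpi$ with $\theta>0$, where $\varpi=\ell v$ belongs to this operator. The eigenvalue equations show that $\ell$ is bounded and that $v\lesssim n$. Hence $n$ is bounded below. So $\varphi:=u-\log n\in L^\infty$ solves
\begin{equation}\label{eq:EL}
1-e^{u-\varphi}=\theta\,\varpi(\varphi),\qquad\Lambda(\varphi)=0 .
\end{equation}
For $\rho_k=1$ a solution is $(\varphi,\theta)=(u,0)$. By convexity, every solution with $\theta\ge0$ gives a minimiser.

Let $H=-\varpi'(\varphi)\ge0$ be the Hessian of $\Lambda$. Differentiating the eigenvalue equations in a direction $\xi$ gives $\norm{v'+\xi v}_\infty+\norm{\ell'}_\infty\lesssim\norm\xi_2$. So $H-\varpi$ maps $L^2$ boundedly into $L^\infty$. The linearisation of \eqref{eq:EL} is
\[
(\xi,t)\mapsto\big((n+\theta H)\xi-t\varpi,\ -\avg{\varpi\xi}\big).
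\]
The operator $n+\theta H=1+\theta(H-\varpi)$ is coercive on $L^2$, hence invertible on $L^\infty$. Also $\avg{\varpi(n+\theta H)^{-1}\varpi}>0$. So the linearisation is invertible, and the solution continues real analytically in $\zeta$.

\paragraph{Step 5: conclusion.} By Step 4, $F_k$ is real analytic on $\{\rho_k>1\}$. Near a point with $\rho_k=1$ we have $\varphi-u=-\log(1-\theta\varpi)$. Thus $\Lambda(\varphi)=0$ shows that $\log\rho_k=\Lambda(u)$ is a positive real analytic multiple of $\theta$. Similarly, $\avg{n-\log n-1}$ is a positive real analytic multiple of $\theta^2$. This gives $F_k=\gamma_k(\rho_k-1)_+^2$.

On $\{\rho_k>1\}$, stationarity of the Lagrangian and harmonicity of $u_\zeta$ give
\[
\Delta F_k=\sum_{j=1,2}\Big(\avg{n\,(\partial_j\log n)^2}+\theta\avg{\partial_j\varphi\,H\partial_j\varphi}\Big)\ge0,
\]
where $\partial_1,\partial_2$ are the real partial derivatives. If this vanishes on a disc, then $n$ does not depend on $\zeta$ there, and $\Lambda(u_\zeta-\log n)=0$ on the disc. Step 3 excludes this. It also shows that $\rho_k$ has no local maximum. Hence $\{\rho_k\ge1\}\subset\supp\sigma$. By Lemma~\ref{lem:outside}, these sets cover $\spec(x)\setminus\spec(a)$. With Step 1 this proves case (a).

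\subsection{Matrix coefficients}

Repeated use of the linearisation identity
\[
\begin{pmatrix}1&-q\\0&1\end{pmatrix}\begin{pmatrix}p&q\\-q'&1\end{pmatrix}\begin{pmatrix}1&0\\q'&1\end{pmatrix}=\begin{pmatrix}p+qq'&0\\0&1\end{pmatrix}
\]
gives a pencil $((a-\zeta)\oplus1)+\sum_ja_j\otimes c_j$ that equals $(x-\zeta)\oplus1$ up to invertible factors of determinant one. For $\zeta\notin\spec(a)$ put $A_j(\zeta):=((a-\zeta)\oplus1)^{-1}a_j$.

Over the algebraic closure of $\C(\zeta)$, the tuple $(A_j)$ is conjugate to a block triangular one with irreducible diagonal blocks $A^{(k)}$ of sizes $n_k$. We discard zero blocks. By Burnside's theorem each remaining block generates the full matrix algebra. All entries involved are meromorphic on a connected compact Riemann surface that covers the $\zeta$-sphere. We remove the points above $\infty$ and above a finite set $Z$. On the remaining connected surface $\Sigma$ we can arrange that $\zeta$ is a local coordinate, the conjugation is holomorphic and invertible, and each block generates $M_{n_k}(\C)$ at every point.

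Put $X_k:=1+\sum_jA^{(k)}_j\otimes c_j$, and let $\rho_k$ be its value of $\rho$. Locally,
\[
U=U_0+\sum_kF_k,\qquad F_k:=\frac{2n_k}m\log D(X_k),
\]
and $x-\zeta$ is invertible if and only if every $\rho_k<1$, by Lemma~\ref{lem:outside}.

Each $X_k$ is indecomposable. Indeed, let $fX_ke=0$ with $e,f\ne0$ and $\avg e+\avg f\ge1$. Then $fe=0$, so $f=1-e$, and the range of $e$ is a nontrivial invariant subspace of $A^{(k)}$. This is impossible, and compactness gives \eqref{eq:indec} for some $\delta<1/n_k$. Also $\rho_k>0$, since the block is not nilpotent. Rescaling the block and applying Proposition~\ref{prop:edge} shows that $\rho_k$ is real analytic.

A point is trivial for $X_k$ if and only if $\partial A_j^{(k)}=[h,A_j^{(k)}]$ for some $h$ and all $j$. The map $h\mapsto([h,A^{(k)}_j])_j$ has constant rank $n_k^2-1$. So triviality is the vanishing of finitely many meromorphic minors. It holds on a finite set or on all of $\Sigma$.

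In the latter case the traces of all words in $A^{(k)}$ are constant. Since
\[
\Tr\Big(\sum_jA_j^{(k)}\otimes\overline{A_j^{(k)}}\Big)^l=\sum_{\text{words $w$ of length }l}|\Tr w(A^{(k)})|^2,
\]
$\rho_k$ is constant as well. It is less than $1$, because $x-\zeta$ is invertible for large $\zeta$. Then $F_k=0$, and we discard this block. In the former case we add the trivial points to $Z$. Proposition~\ref{prop:positive} then gives $\Delta F_k>0$ on $\{\rho_k>1\}$ and, after rescaling, $\Delta\rho_k>0$ everywhere. The remaining properties of $F_k$ follow from Propositions~\ref{prop:dichotomy} and~\ref{prop:edge} and Lemma~\ref{lem:outside}.

On $\{\rho_k=1\}$ the function $\det(1-\sum_jA_j\otimes\overline{A_j})$ vanishes. It is rational in $\zeta$ and $\bar\zeta$ and nonzero for large $\zeta$, so its zeros lie in a real algebraic curve.

We have shown that $\spec(x)$ and $\supp\sigma$ agree outside the finite set $\spec(a)\cup Z$. A point of $\spec(x)\setminus\supp\sigma$ would therefore be isolated in $\spec(x)$. The range of its Riesz idempotent is then a nonzero invariant subspace, which gives $\sigma$ an atom at that point \cite{Brown}. This contradiction proves case (b). \qed

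\appendix
\section{Auxiliary results}\label{app}

\begin{lemma}\label{lem:compact}
Assume \ref{A1} and that $S$ is compact on $L^2(\cB)$. Then \ref{A2} holds if and only if $S1$ and $S^*1$ are invertible and $f\fc e\ne0$ for all nonzero projections with $\avg e+\avg f\ge1$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:indec} and \eqref{eq:large}. For sufficiency, suppose that there are projections with $\avg{e_j}+\avg{f_j}\ge1-1/j$ and $\avg{f_jSe_j}<\avg{e_j}\avg{f_j}/j$. If $\avg{e_j}\to0$ along a subsequence, then $S^*f_j\ge S^*1-C\avg{1-f_j}\ge\kappa$ eventually, a contradiction. The same applies to $f_j$.

So weak limit points $0\le e,f\le1$ are nonzero and satisfy $\avg e+\avg f\ge1$. By compactness, $\norm{f^{1/2}\fc e^{1/2}}_2^2=\avg{fSe}=0$. The support projections of $e$ and $f$ violate the hypothesis.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:AK}]
In \cite{AK} the kernel of $S$ is comparable to $\sum_{i,j}z_{ij}\one_{I_i\times I_j}$, where $(z_{ij})$ is primitive and $z_{ii}=1$. So \ref{A1} holds and $S1,S^*1\gtrsim1$. Let $f\fc e=0$ with $e,f\ne0$ and $\avg e+\avg f\ge1$. Since $z_{ii}=1$, no block meets both $e$ and $f$. So $e$ and $f$ are complementary unions of blocks, which contradicts primitivity. Lemma~\ref{lem:compact} gives \ref{A2}.

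The regularity condition of \cite{AK} implies that
\[
\operatorname*{ess\,inf}_x\int\big(\tau^{-1}+|a(x)-a(y)|\big)^{-2}\mu(dy)\to\infty\qquad(\tau\to\infty).
\]
For $\zeta\in\spec(a)$, choosing $x$ with $|a(x)-\zeta|\le\tau^{-1}$ gives $\avg{|a-\zeta|^{-2}}=\infty$. So $\rho(\zeta)=\infty$ and $\zeta\in\bS$.

By \cite[Proposition~5.16(v)]{AK} and the proof of Proposition~\ref{prop:dichotomy}, the set $\bS$ of \cite{AK} is ours. Near $\partial\bS$ the function $\beta$ used there is a simple eigenvalue of $|a-\zeta|^2-S$, with a positive real analytic left eigenvector $\ell$ \cite[Corollary~5.20]{AK}. Hence $\beta\avg{\ell V_\rho}=(1-\rho)\avg{\ell|a-\zeta|^2V_\rho}$. So $-\beta$ is a positive real analytic multiple of $\rho-1$, and the Morse lemma applies to it in the same way.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK21} J.~Alt and T.~Kr\"uger, \emph{Inhomogeneous circular law for correlated matrices}, J. Funct. Anal. \textbf{281} (2021), 109120.
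\bibitem{AK} J.~Alt and T.~Kr\"uger, \emph{Brown measures of deformed $L^\infty$-valued circular elements}, arXiv:2409.15405.
\bibitem{AKps} J.~Alt and T.~Kr\"uger, \emph{Spectrum occupies pseudospectrum for random matrices with diagonal deformation and variance profile}, arXiv:2404.17573.
\bibitem{BYZ} S.~Belinschi, Z.~Yin and P.~Zhong, \emph{The Brown measure of a sum of two free random variables, one of which is triangular elliptic}, Adv. Math. \textbf{441} (2024), 109562.
\bibitem{BCC} C.~Bordenave, P.~Caputo and D.~Chafa\"i, \emph{Spectrum of Markov generators on sparse random graphs}, Comm. Pure Appl. Math. \textbf{67} (2014), 621--669.
\bibitem{Brown} L.~G.~Brown, \emph{Lidskii's theorem in the type II case}, Geometric methods in operator algebras (Kyoto, 1983), Longman, 1986, 1--35.
\bibitem{Choi} M.-D.~Choi, \emph{A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. \textbf{18} (1974), 565--574.
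\bibitem{CKMYZ} B.~Collins, Y.~Kitagawa, A.~Miyagawa, W.~Yuan and P.~Zhong, \emph{Brown measures and spectral convergence for arbitrary GUE polynomials}, arXiv:2611.12785.
\bibitem{CHNR} N.~Cook, W.~Hachem, J.~Najim and D.~Renfrew, \emph{Non-Hermitian random matrices with a variance profile (I), (II)}, arXiv:1612.04428 and arXiv:2007.15438.
\bibitem{DLZ} J.-F.~Delmas, K.~Lefki and P.-A.~Zitt, \emph{Atoms and associated spectral properties for positive operators on $L^p$}, Pacific J. Math. (2025).
\bibitem{DH} K.~Dykema and U.~Haagerup, \emph{DT-operators and decomposability of Voiculescu's circular operator}, Amer. J. Math. \textbf{126} (2004), 121--189.
\bibitem{EJ} L.~Erd\H{o}s and H.~C.~Ji, \emph{Density of Brown measure of free circular Brownian motion}, Doc. Math. \textbf{30} (2025), 417--453.
\bibitem{Gurvits} L.~Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004), 448--484.
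\bibitem{HH} B.~C.~Hall and C.-W.~Ho, \emph{Spectral results for free random variables}, arXiv:2510.03382.
\bibitem{HRS} J.~W.~Helton, R.~Rashidi Far and R.~Speicher, \emph{Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints}, Int. Math. Res. Not. (2007), rnm086.
\bibitem{Kargin} V.~Kargin, \emph{Fuglede--Kadison determinants of shifted matrix semicircles}, arXiv:2610.15180.
\bibitem{Khor} B.~Khoruzhenko, \emph{Large-$N$ eigenvalue distribution of randomly perturbed asymmetric matrices}, J. Phys. A \textbf{29} (1996), L165--L169.
\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.
\bibitem{Kingman} J.~F.~C.~Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. \textbf{12} (1961), 283--284.
\bibitem{MaiSp} T.~Mai and R.~Speicher, \emph{Fuglede--Kadison determinants of matrix-valued semicircular elements and capacity estimates}, arXiv:2406.15922.
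\bibitem{MS} J.~A.~Mingo and R.~Speicher, \emph{Free probability and random matrices}, Springer, 2017.
\bibitem{Miy} A.~Miyagawa, \emph{The spectra of polynomials in free (semi)circular operators}, arXiv:2603.19528.
\bibitem{RZ} M.~Rudelson and O.~Zeitouni, \emph{Singular values of Gaussian matrices and permanent estimators}, Random Structures Algorithms \textbf{48} (2016), 183--212.
\bibitem{Schaefer} H.~H.~Schaefer, \emph{Banach lattices and positive operators}, Springer, 1974.
\bibitem{Schwartz} J.~Schwartz, \emph{Compact positive mappings in Lebesgue spaces}, Comm. Pure Appl. Math. \textbf{14} (1961), 693--705.
\bibitem{Zhong} P.~Zhong, \emph{Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra}, arXiv:2108.09844.
\end{thebibliography}
\end{document}
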